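\documentclass[reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\aug}{aug}
\newcommand{\ot}{\otimes}
\newcommand{\vphi}{\varphi}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The cocyclic model of $S^1$-equivariant homology]{A short proof of the cocyclic description of $S^1$-equivariant homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yi Wang proved that the three $S^1$-equivariant homology theories of a space $X$ with a circle action are the three cyclic homology theories of the cocyclic chain complex $\{S_*(X\times\Delta^k)\}_{k\geq0}$. We give a short proof, over any commutative ring, by writing down two strict quasi-isomorphisms of mixed complexes. No higher homotopies are constructed.
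\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a topological space with an action of $S^1=\mathbb{R}/\mathbb{Z}$. Jones \cite[Theorem 3.3]{Jones} showed that the positive, periodic and negative $S^1$-equivariant homology of $X$ can be recovered from a cyclic structure on the singular chains $S_*(X)$. Wang \cite{Wang} found a counterpart for the cocyclic space $\{X\times\Delta^k\}_{k\geq0}$. When $X$ is a free loop space, this consists of loops with marked points, so that Wang's result applies to Irie's chain model of string topology \cite{Irie}. The resulting equivariant model has since been used in symplectic topology (Li \cite{Li}).

The purpose of this paper is to simplify the proof of the following theorem, which for real coefficients is \cite[Theorems 1.1 and 3.1]{Wang}.

\begin{thm}[See Theorem \ref{thm:main}]\label{thm:intro}
For every $S^1$-space $X$, the complexes $S_*(X\times\Delta^k)$, $k\geq0$, form a cocyclic chain complex. Its positive, periodic and negative cyclic homology are naturally isomorphic to the corresponding $S^1$-equivariant homology theories of $X$, and the isomorphisms respect the tautological and Connes-Gysin long exact sequences.
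\end{thm}

\subsubsection*{Earlier work}
The total complex $S^{X\Delta}$ of this cocyclic complex carries Connes' operator $B$, while equivariant homology is defined through the rotation operator $J$ on $S_*(X)$. The evident projection $\pr_0:S^{X\Delta}\to S_*(X)$ is a quasi-isomorphism, but it does not take $B$ to $J$. This is the difficulty in the theorem.

Wang's proof, the only one we know of, resolves it by an $\infty$-morphism. In the normalized subcomplex for $X=S^1$, an infinite system of equations $b\xi^n=(J-B)\xi^{n-1}$ is solved by induction, and the solution is transported to $X$ by the cross product. A second induction shows that the choices made are immaterial (\cite[Lemma 3.6, Proposition 3.7]{Wang}). One then needs to know that $\infty$-quasi-isomorphisms preserve cyclic homology and its exact sequences (\cite[Lemmas 2.3 and 2.4]{Wang}).

\subsubsection*{A strict comparison}
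Let $\Lambda=H_*(S^1)$, an exterior algebra which acts on $S_*(X)$ through $J$. Let $K$ be the truncation of $S^{S^1\Delta}$ to nonnegative degrees. We deduce Theorem \ref{thm:intro} from a chain level statement.

\begin{thm}[See Proposition \ref{prop:roof}]\label{thm:intro roof}
There are explicit quasi-isomorphisms of mixed complexes, natural in $X$,
\[
(S^{X\Delta},b,B)\xleftarrow{\ m\ }(S_*(X)\ot_\Lambda K,\,b,\,1\ot B)\xrightarrow{\ q\ }(S_*(X),\partial,J).
\]
\end{thm}

The proof rests on two observations. First, every element of $K_0$ is a cycle and $\Lambda$ vanishes above degree $1$. So the equality $B=J$ on the homology of the circle already gives a quasi-isomorphism $K\to\Lambda$ commuting \emph{strictly} with both operators. Second, the zeroth face map contracts $J$. So $S_*(X)$ is free over $\Lambda$, even if the action has fixed points, and we may tensor with it. This removes both inductions, the normalized subcomplex and the theory of $\infty$-morphisms. The maps involve no choices, and compatibility with long exact sequences is automatic.

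We owe to \cite{Wang} the use of $\pr_0$, the reduction to the circle by the cross product, and the comparison of $B$ with $J$ on the class of a point. Modelling $X\times_GY$ by a tensor product over the chains of $G$ goes back to Moore \cite{Moore}. Truncation and the flatness of semifree modules (see \cite[Section 6]{FHT}) are standard devices, and we prove what we need of them. Our isomorphisms coincide with Wang's (Remark \ref{rem:same}), so they can be used without change in the string topology application in \cite{Wang}. We do not revisit that application or the operadic results accompanying it.

\subsection*{Outline}
Section \ref{section:prelim} recalls the definitions and the invariance of cyclic homology under quasi-isomorphisms. Section \ref{section:proof} proves Theorems \ref{thm:intro} and \ref{thm:intro roof}.

\subsection*{Conventions}
Coefficients lie in a commutative ring $R$, and gradings are homological. As in \cite{Wang}, $\Delta^k=\{0\leq t_1\leq\dots\leq t_k\leq1\}$. The coface $\delta_i:\Delta^{k-1}\to\Delta^k$ inserts an initial $0$ if $i=0$, repeats $t_i$ if $0<i<k$, and appends $1$ if $i=k$. The codegeneracy $\sigma_i:\Delta^{k+1}\to\Delta^k$ omits $t_{i+1}$. Singular chains are unnormalized, with $d_iu=u\circ\delta_i$ and $\partial=\sum(-1)^id_i$. Note that a path $u$ therefore has boundary $u(0)-u(1)$. The symbol $\times$ on chains is the shuffle product. It is natural, associative, unital and graded commutative, and $\partial(a\times c)=\partial a\times c+(-1)^{|a|}a\times\partial c$ (\cite[Section 5]{EM}).

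\section{Preliminaries on cyclic homology}\label{section:prelim}

A \emph{mixed complex} \cite{Kassel} is a $\mathbb{Z}$-graded module $A$ with anticommuting square-zero operators $b$ and $B$ of degrees $-1$ and $1$. A \emph{morphism} is a linear map of degree $0$ commuting with both. It is a \emph{quasi-isomorphism} if it is bijective on $b$-homology.

Let $v$ have degree $-2$. Write $A[[v]]$ and $A[[v,v^{-1}]$ for the graded modules of power series and of Laurent series with finitely many negative powers, and put $A[v^{-1}]:=A[[v,v^{-1}]/vA[[v]]$. Their homology groups for the differential $b+vB$ are the \emph{negative}, \emph{periodic} and \emph{positive cyclic homology}
\[
\HC_*^{[[v]]}(A),\qquad \HC_*^{[[v,v^{-1}]}(A),\qquad \HC_*^{[v^{-1}]}(A),
\]
with module structures coming from multiplication of series. The \emph{tautological} long exact sequence and the two \emph{Connes-Gysin} sequences are those associated with
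\begin{equation}\label{eqn:ses}
\begin{gathered}
0\to A[[v]]\to A[[v,v^{-1}]\xrightarrow{v}A[v^{-1}]\to0,\\
0\to A\to A[v^{-1}]\xrightarrow{v}A[v^{-1}]\to0,\qquad
0\to A[[v]]\xrightarrow{v}A[[v]]\to A\to0.
\end{gathered}
\end{equation}
The next two lemmas are standard; for the second, compare \cite[Lemma 2.1]{Jones}.

\begin{lem}\label{lem:product}
Let $E=\prod_{p\geq0}E^p$ be a degreewise product of graded modules, with a differential of the form $(dy)_p=\sum_{r\leq p}d_{pr}y_r$. If every $(E^p,d_{pp})$ is acyclic, then so is $E$.
\end{lem}
\begin{proof}
If a cycle $z$ has no components of index less than $p$, then $z_p=d_{pp}y_p$ for some $y_p\in E^p$, and the cycle $z-dy_p$ has no components of index less than $p+1$. Starting from any cycle $z$ and iterating, we obtain $y=(y_p)_{p\geq0}$ with $dy=z$.
\end{proof}

\begin{lem}\label{lem:invariance}
A quasi-isomorphism of mixed complexes induces isomorphisms on all three cyclic homology theories, compatible with module structures and with the three long exact sequences.
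\end{lem}
\begin{proof}
A morphism acts on series coefficient by coefficient, so it respects the module structures and the sequences \eqref{eqn:ses}. The mapping cone $A$ of a quasi-isomorphism is a $b$-acyclic mixed complex. By Lemma \ref{lem:product} with $E^p=Av^p$, the complex $A[[v]]$ is acyclic. Hence so are $A[[v,v^{-1}]=\bigcup_rv^{-r}A[[v]]$ and the quotient $A[v^{-1}]$. These are the cones of the three induced maps.
\end{proof}

\begin{exmp}[Cocyclic chain complexes]\label{exmp:cocyclic}
A cocyclic object is a cosimplicial object $(C(k),\delta_i,\sigma_i)$ with endomorphisms $\tau_k$ of $C(k)$ such that, for $1\leq i\leq k$,
\begin{equation}\label{eqn:cocyclic}
\begin{gathered}
\tau_k\delta_i=\delta_{i-1}\tau_{k-1},\qquad \tau_k\sigma_i=\sigma_{i-1}\tau_{k+1},\\
\tau_k\delta_0=\delta_k,\qquad \tau_k\sigma_0=\sigma_k\tau_{k+1}^2,\qquad \tau_k^{k+1}=\id.
\end{gathered}
\end{equation}
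Connes' construction (see \cite[Chapter 2]{Loday}; we use the signs of \cite[Example 2.6]{Wang}) turns a cocyclic chain complex into a mixed complex $C_n=\prod_{k\geq0}C(k)_{n+k}$. For $c=(c_k)_{k\geq0}\in C_n$, with $c_{-1}=0$,
\begin{equation}\label{eqn:bB}
\begin{aligned}
(bc)_k&=\partial c_k+(-1)^n\textstyle\sum_{i=0}^k(-1)^i\delta_ic_{k-1},\\
(Bc)_k&=(-1)^{n-1}N_k\sigma_k\tau_{k+1}(1-\lambda_{k+1})c_{k+1},
\end{aligned}
\end{equation}
where $\lambda_k=(-1)^k\tau_k$ and $N_k=1+\lambda_k+\dots+\lambda_k^k$. In particular, on $C_n$ each of $b-\partial$ and $B$ is $(-1)^n$ times a fixed expression in the cocyclic maps.
\end{exmp}

\begin{exmp}[$S^1$-equivariant homology]\label{exmp:equivariant}
Let $\gamma\in S_1(S^1)$ be the cycle $t\mapsto[t]$. For an $S^1$-space $X$ and $a\in S_*(X)$, let $Ja$ be the image of $\gamma\times a$ under the action map. On a singular $n$-simplex $u$,
\begin{equation}\label{eqn:J}
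Ju=\sum_{j=0}^n(-1)^jJ_ju,\qquad (J_ju)(t)=[t_{j+1}]\cdot u(\sigma_jt)\quad(t\in\Delta^{n+1}).
\end{equation}
We have $\partial J+J\partial=0$ because $\gamma$ is a cycle. Also $J^2=0$, because addition $S^1\times S^1\to S^1$ sends the two oppositely signed simplices of $\gamma\times\gamma$ to the same simplex.

Following \cite{Jones} and \cite[Example 2.10]{Wang}, the equivariant theories $H^{S^1}_*(X)$, $\widehat H^{S^1}_*(X)$ and $G^{S^1}_*(X)$ are the positive, periodic and negative cyclic homology of $(S_*(X),\partial,J)$, and their tautological and Gysin sequences are those given by \eqref{eqn:ses}. The first of these groups is naturally isomorphic to $H_*(X\times_{S^1}ES^1)$ by \cite[Lemma 5.1]{Jones}.
\end{exmp}

\section{A cocyclic complex and two strict quasi-isomorphisms}\label{section:proof}

Let $X$ be an $S^1$-space. On $X\times\Delta^k$ let $\delta_i$ and $\sigma_i$ act through the second factor, let $\tau_0=\id$, and for $k\geq1$ put
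\[
\tau_k(x,t_1,\dots,t_k):=([t_1]\cdot x,\ t_2-t_1,\dots,t_k-t_1,\ 1-t_1).
\]
Thus $\tau_k$ cyclically permutes the $k+1$ gaps $t_1,t_2-t_1,\dots,1-t_k$ and rotates $x$ by the first gap. The gaps add up to $1$, so $\tau_k^{k+1}=\id$. The other relations in \eqref{eqn:cocyclic} follow by substitution. Example \ref{exmp:cocyclic} now provides operators $b$ and $B$ on
\[
S^{X\Delta}_*:=\prod_{k\geq0}S_{*+k}(X\times\Delta^k).
\]
Let $S^1$ act on $X\times\Delta^k$ through $X$, and apply $J$ to $S^{X\Delta}$ in each component. The cocyclic maps are equivariant, so they commute with $J$. Since $J$ has degree $1$, \eqref{eqn:bB} gives
\begin{equation}\label{eqn:anticommute}
bJ+Jb=0,\qquad BJ+JB=0.
\end{equation}

\begin{thm}\label{thm:main}
Give $S^{X\Delta}$ either of the mixed complex structures $(b,B)$ and $(b,J)$. There are isomorphisms, natural in the $S^1$-space $X$,
\begin{gather*}
\HC_*^{[v^{-1}]}(S^{X\Delta})\cong H_*^{S^1}(X),\qquad
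\HC_*^{[[v,v^{-1}]}(S^{X\Delta})\cong\widehat H_*^{S^1}(X),\\
\HC_*^{[[v]]}(S^{X\Delta})\cong G_*^{S^1}(X).
\end{gather*}
They preserve the module structures, and they identify the tautological and Connes-Gysin sequences of $S^{X\Delta}$ with the tautological and Gysin sequences of $X$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:invariance} to the map of Lemma \ref{lem:projection} in the case of $(b,J)$, and to the two maps of Proposition \ref{prop:roof} in the case of $(b,B)$.
\end{proof}

\begin{lem}\label{lem:projection}
The map $\pr_0:(S^{X\Delta},b,J)\to(S_*(X),\partial,J)$, $c\mapsto c_0$, is a quasi-isomorphism of mixed complexes.
\end{lem}
\begin{proof}
It is a surjective morphism. Group the factors of its kernel in pairs $k=2p-1,2p$, for $p\geq1$. Up to shift and signs, such a pair is the cone of
\[
\textstyle\sum_{i=0}^{2p}(-1)^i\delta_i:S_*(X\times\Delta^{2p-1})\to S_*(X\times\Delta^{2p}).
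\]
Identify the homology of both sides with $H_*(X)$ by projection. Each $\delta_i$ induces the identity, and hence so does this alternating sum of $2p+1$ terms. Every pair is therefore acyclic, and so is the kernel by Lemma \ref{lem:product}.
\end{proof}

Let $\Lambda=R[\epsilon]/(\epsilon^2)$, with $|\epsilon|=1$ and zero differential. A mixed complex $(A,b,J)$ is a dg $\Lambda$-module on which $\epsilon$ acts as $J$. The complex $S_*(X)\ot_\Lambda A$ is the quotient of $S_*(X)\ot A$ by the relations
\begin{equation}\label{eqn:balanced}
Ja\ot c=(-1)^{|a|}a\ot Jc,
\end{equation}
with differential $b(a\ot c)=\partial a\ot c+(-1)^{|a|}a\ot bc$.

\begin{lem}\label{lem:flat}
If $(A,b)$ is acyclic, then so is $S_*(X)\ot_\Lambda A$.
\end{lem}
\begin{proof}
Setting $t_1=0$ in \eqref{eqn:J} gives $d_0J_0=\id$, and $d_0J_j=J_{j-1}d_0$ for $j\geq1$. With $d_0=0$ on $S_0(X)$, it follows that
\[
d_0J+Jd_0=\id.
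\]
Multiplying by $J$ gives $Jd_0J=J$. Thus $d_0J$ and $Jd_0$ are complementary idempotents, and $J$ maps $P:=\im(d_0J)$ isomorphically onto $\im(Jd_0)$, with inverse $d_0$. So $S_*(X)=P\oplus JP$, and each $P_p$ is a projective $R$-module. As a graded module, $S_*(X)\ot_\Lambda A$ is therefore $P\ot A$.

Since $\partial P_p\subset P_{p-1}\oplus JP_{p-2}$, the modules $P_{\leq p}\ot A$ are subcomplexes, and they vanish for $p<0$. Their successive quotients are $P_p\ot A$ with differential $\pm\id\ot b$, which are acyclic because $P_p$ is projective. Hence all these subcomplexes are acyclic, and so is their union.
\end{proof}

Now let the circle act on itself by translation, and define $K\subset S^{S^1\Delta}$ by
\[
K_n:=S_n^{S^1\Delta}\ \ (n>0),\qquad K_0:=\{c\in S_0^{S^1\Delta}\mid bc=0\},\qquad K_n:=0\ \ (n<0).
\]
It is closed under $b$, and also under $B$ and $J$ since these raise degrees. By Lemma \ref{lem:projection}, $\pr_0:K\to S_*(S^1)$ is a quasi-isomorphism. Let $\iota_k\in S_k(S^1\times\Delta^k)$ be the simplex $t\mapsto([0],t)$. As $\partial\iota_k=\sum_i(-1)^i\delta_i\iota_{k-1}$, the element
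\[
e:=\big((-1)^k\iota_k\big)_{k\geq0}
\]
is a cycle. Its projection $e_0$ is a point, so its class generates $H_0(K)$.

Let $\aug:S_0(S^1)\to R$ be the augmentation. For a path $u$ in $S^1$, choose a lift $\tilde u$ to $\mathbb{R}$ and put $w(u):=\lfloor\tilde u(1)\rfloor-\lfloor\tilde u(0)\rfloor$. This does not depend on the lift. The resulting linear map $w:S_1(S^1)\to R$ vanishes on boundaries, because every $2$-simplex lifts to $\mathbb{R}$, and $w(\gamma)=1$. Define $\vphi:K\to\Lambda$ by
\[
\vphi(c):=\aug(c_0)\ \ (|c|=0),\qquad \vphi(c):=w(c_0)\epsilon\ \ (|c|=1),\qquad \vphi(c):=0\ \ (|c|\geq2).
\]

\begin{lem}\label{lem:circle}
The map $\vphi$ is a quasi-isomorphism with $\vphi(e)=1$, and
\[
\vphi(Bc)=\epsilon\vphi(c)=\vphi(Jc)\qquad\text{for all }c\in K.
\]
\end{lem}
\begin{proof}
It is the composite of $\pr_0$ with the quasi-isomorphism $S_*(S^1)\to\Lambda$ given by $\aug$ and $w$, and clearly $\vphi(e)=1$. The three displayed expressions vanish if $|c|\geq1$, for degree reasons. They also vanish if $c$ is a boundary, because $\vphi b=0$ and $b$ anticommutes with $B$ and $J$. Since $K_0=Re+bK_1$, only $c=e$ remains. By \eqref{eqn:J} and \eqref{eqn:bB},
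\[
(Je)_0=\gamma,\qquad (Be)_0=-\sigma_0\tau_1(1+\tau_1)(-\iota_1)=\sigma_0\tau_1\iota_1+\sigma_0\iota_1.
\]
Here $\sigma_0\tau_1\iota_1=\gamma$, and $\sigma_0\iota_1$ is a constant path. So $w$ takes the value $1$ on both chains.
\end{proof}

Form $T(X):=S_*(X)\ot_\Lambda K$, with $\epsilon$ acting on $K$ as $J$. By \eqref{eqn:anticommute}, the operator $B(a\ot c):=(-1)^{|a|}a\ot Bc$ respects the relations \eqref{eqn:balanced}, and $(T(X),b,B)$ is a mixed complex. Let $F_k:X\times(S^1\times\Delta^k)\to X\times\Delta^k$ be the map $(x,z,t)\mapsto(z\cdot x,t)$.

\begin{prop}\label{prop:roof}
Identify $S_*(X)$ with $S_*(X)\ot_\Lambda\Lambda$ by $a\mapsto a\ot1$. The formulas
\[
m(a\ot c):=\big((F_k)_*(a\times c_k)\big)_{k\geq0},\qquad q(a\ot c):=a\ot\vphi(c)
\]
define quasi-isomorphisms of mixed complexes, natural in $X$,
\[
(S^{X\Delta},b,B)\xleftarrow{\ m\ }(T(X),b,B)\xrightarrow{\ q\ }(S_*(X),\partial,J).
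\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:circle}, $q$ is a well-defined chain map, and
\[
qB(a\ot c)=(-1)^{|a|}a\ot\epsilon\vphi(c)=Ja\ot\vphi(c)=Jq(a\ot c).
\]
The same lemma splits the dg $\Lambda$-module $K$ as $\Lambda e\oplus\Ker\vphi$, where $\vphi$ maps $\Lambda e=Re\oplus RJe$ isomorphically onto $\Lambda$, and $\Ker\vphi$ is acyclic. By Lemma \ref{lem:flat}, both $q$ and its section $i:a\mapsto a\ot e$ are quasi-isomorphisms of chain complexes.

To see that $m$ respects \eqref{eqn:balanced}, let $G_k(x,z',z,t):=((z'+z)\cdot x,t)$. Associativity and graded commutativity of the shuffle product give
\[
(F_k)_*(Ja\times c_k)=(-1)^{|a|}(G_k)_*(a\times\gamma\times c_k)=(-1)^{|a|}(F_k)_*(a\times Jc_k).
\]
The maps $F_k$ intertwine the cocyclic maps of $\{S^1\times\Delta^k\}_k$ with those of $\{X\times\Delta^k\}_k$. Hence, by \eqref{eqn:bB} and the Leibniz rule,
\[
b\,m(a\ot c)=m(\partial a\ot c)+(-1)^{|a|}m(a\ot bc),\qquad B\,m(a\ot c)=(-1)^{|a|}m(a\ot Bc).
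\]
So $m$ is a morphism of mixed complexes. Finally, $\pr_0m\,i(a)=(F_0)_*(a\times\iota_0)=a$. Since $\pr_0$ and $i$ are quasi-isomorphisms, so is $m$. Naturality holds because $K$ and $\vphi$ do not depend on $X$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. As $qi=\id=\pr_0mi$, the isomorphism $q_*m_*^{-1}:H_*(S^{X\Delta},b)\to H_*(X)$ appearing in the comparison of Gysin sequences is just the map induced by $\pr_0$.

\begin{rem}\label{rem:same}
The isomorphisms above agree with those of \cite{Wang}. For $(b,J)$ both come from $\pr_0$. For $(b,B)$, Wang chooses elements $\xi^n\in K_{2n}$ such that $\aug(\xi^0_0)=1$ and $\xi=\sum_n\xi^nv^n$ satisfies $(b+vB)\xi=vJ\xi$. By \eqref{eqn:balanced}, the map $g(a):=a\ot\xi$ satisfies $(b+vB)g=g(\partial+vJ)$. Moreover $qg=\id$, since $\vphi(\xi^n)=0$ for $n\geq1$. The $\infty$-morphism of \cite[Proposition 3.7]{Wang}, viewed as a map into $S^{X\Delta}$, is $mg$. It therefore induces $m_*q_*^{-1}$ on all three cyclic homology theories.
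\end{rem}

\end{document}
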